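# Degeneracy loci of Poisson structures on Fano manifolds and flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondal conjectured that on a Poisson Fano manifold of dimension greater than $2k$, the symplectic leaves of dimension at most $2k$ fill a subvariety of dimension at least $2k+1$. This is proved, in all dimensions and for all $k$, under a local hypothesis of weighted homogeneity at the smallest strata. No group action is assumed, and the leaves need not be algebraic. The main tool is a bound for the tangency locus of a vector field and a distribution on a singular cone. The general conjecture is not settled. In addition, a question of Goodearl and Yakimov on refining the duality of orbits in compact Hermitian symmetric spaces is answered for real analytic Poisson structures.

## Introduction

**0.1.** We begin with notation. Let $X$ be a complex Fano manifold with a holomorphic Poisson structure $\pi$, and let $\pi^\sharp:T^*X\to TX$ be the associated bundle map. Set
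$$D_{2k}=\{x\in X\mid \operatorname{rank}\pi^\sharp_x\le 2k\}.$$
A local holomorphic volume form $\mu$ determines a *modular vector field* $\nu$ by $\iota_\nu\mu=-d\iota_\pi\mu$, see [19]. This field preserves $\pi$. Replacing $\mu$ by $g\mu$ changes it by $\pm\pi^\sharp(d\log g)$, so the set
$$X^{\tan}=\{x\in X\mid \nu(x)\in\operatorname{im}\pi^\sharp_x\}$$
does not depend on $\mu$.

**0.2.** Goodearl and Yakimov [12] determined the torus orbits of symplectic leaves of the standard Poisson structure on a flag variety $G/P$, together with their closures. The zero locus of that structure was studied further in [8]. The main open question on how the leaves of an arbitrary Poisson Fano manifold fit together is the following.

**Conjecture** (Bondal [4]). *If $0\le 2k<\dim X$, then $\dim D_{2k}\ge 2k+1$.*

Polishchuk [14] and Beauville [3] obtained it for the largest proper degeneracy locus. Gualtieri and Pym [13] proved it in dimension four, and Druel, Pereira, Pym and Touzet [9] in dimension five. Aza [2] showed that it cannot fail for two consecutive distinct loci.

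Bott's vanishing theorem handles the strata contained in $X^{\tan}$. The difficulty lies in the strata on which $\nu$ is transverse to the leaves. These are treated in [9] when the symplectic foliation carries a suitable closed positive current. Here we treat them by a local argument which places no condition on the foliation.

**0.3.** A closed subvariety of $X$, possibly reducible, will be called *characteristic* if it is tangent to every local holomorphic vector field $w$ with $[w,\pi]\in\mathbb C\pi$. Examples are the loci $D_{2k}$, their components, and their singular loci. Characteristic subvarieties are strong Poisson subvarieties in the sense of [13].

On $\mathbb C^a\times\mathbb C^b$, with coordinates $(x,s)$, a *weighted Euler field* is a vector field
$$w=\sum_{i=1}^a m_i\,x_i\,\partial/\partial x_i,\qquad m_i\in\mathbb Z_{>0}.\tag{0.1}$$
A reduced analytic germ $(Y,z)$ is a *cone along* a smooth subgerm $W$ if it embeds in $(\mathbb C^a\times\mathbb C^b,0)$ so that $W=\{x=0\}$ and some field (0.1) is tangent to $Y$.

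A point $z\in X$ is *conical* if there are analytic coordinates $(x,s)$ centered at $z$ such that $\{x=0\}\subset X^{\tan}$ and $[w,\pi]\in\mathbb C\pi$ for some field (0.1). The basic case is $b=0$. It says that $z\in X^{\tan}$ and that $\pi$ is weighted homogeneous, of any degree, near $z$.

**0.4.** The next theorem collects our results (Theorems 3.1, 3.2 and 4.2).

**Theorem.** (i) *Let $Y$ be minimal among the irreducible characteristic subvarieties of $X$ not contained in $D_{2k}$. If some germ of $Y$ is a cone along a subgerm of $X^{\tan}$, then $\dim(Y\cap D_{2k})\ge 2k+1$.*

(ii) *If every minimal nonempty characteristic subvariety of $X$ contains a conical point, then Bondal's conjecture holds for $(X,\pi)$ and all $k$.*

(iii) *Let $G/P$ be an irreducible compact Hermitian symmetric space. The Richardson–Röhrle–Steinberg duality between Levi orbits and real group orbits can be refined to an order reversing bijection between the torus orbits of leaves of the standard Poisson structure and the orbits of leaves of a real analytic Poisson structure if and only if $G/P=\mathbb P^1$.*

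Part (iii) answers, in the real analytic category, the question raised in [12, §0.6].

**0.5.** Parts (i) and (ii) fall short of the full conjecture in two ways. They say nothing about a subvariety $Y$ which misses $X^{\tan}$, as happens for elliptic Poisson structures. They also do not cover a subvariety $Y$ which meets $X^{\tan}$ but is nowhere a cone along it.

**0.6.** Section 1 contains the local theorem behind (i) and (ii). For smooth $Y$ it is a case of the generalized principal ideal theorem of Eisenbud and Evans [10]. For singular $Y$ we carry the problem to the smooth ambient space by means of the current of integration on $Y$. The proof combines the Koszul complex of Carrell and Lieberman [7], Bott's transgression form [6], and Andersson's calculus of currents [1]. Sections 2 and 3 apply the local theorem to Poisson structures. Section 4 is independent of the others.

## 1. Vector fields transverse to a distribution on a cone

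**1.1.** Let $(Y,z)$ be a reduced analytic germ of pure dimension $n$. Let $Z\subset Y$ be a nowhere dense analytic subgerm containing the singular locus. Let $\xi_1,\dots,\xi_l$ be holomorphic vector fields on $Y$ which span a subbundle $F\subset T(Y\setminus Z)$ of rank $p$. We do not assume that $F$ is integrable.

**Theorem.** *Assume that $(Y,z)$ is a cone along $W$. Let $v$ be a holomorphic vector field on $Y$ which vanishes on $W$ and satisfies $v(y)\notin F_y$ for all $y\in Y\setminus Z$. Then $\dim_z Z\ge p$.*

We first treat vector fields which are nearly radial.

**1.2. Lemma.** *Let $B\subset\mathbb C^N$ be a ball centered at $0$, and put $\rho=|x|^2$. Let $u$ be a holomorphic vector field on $B$ such that $u(0)=0$ and*
$$u(\rho)\ne0,\quad |\arg u(\rho)|<1/N\qquad\text{on }B\setminus\{0\}.\tag{1.1}$$
*Let $Y\ni 0$ be a closed analytic subset of $B$ of pure dimension $n$, tangent to $u$, and let $Z\subset Y$ be a closed analytic subset. Assume that for some $q\ge1$ there is a $C^\infty$ form $\theta$ of type $(1,0)$ on $B\setminus Z$ whose pull back to $Y_{\rm reg}\setminus Z$ satisfies*
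$$\theta(u)=1,\qquad(\bar\partial\theta)^q=0.\tag{1.2}$$
*Then $\dim Z\ge n-q$.*

*Proof.* Since $u(0)=0$, we have $0\in Z$. Suppose that $\dim Z\le n-q-1$, and put $c=N-n$. Then $n\geq 2$, and $Z$ has codimension at least $c+q+1$ in $B$. By Scheja's extension theorem [16], holomorphic functions extend across $Z$ and
$$H^j(B\setminus Z,\mathcal O)=0\qquad\text{for }1\le j\le c+q-1.\tag{1.3}$$

The operator $\nabla=\iota_u-\bar\partial$ on forms and currents is an antiderivation of square zero. The integration current $[Y]$ has bidegree $(c,c)$ and is $\bar\partial$-closed. It is killed by $\iota_u$ because $u$ is tangent to $Y$. Hence $\nabla[Y]=0$. We show that $[Y]$ is $\nabla$-exact on $B$, and then that this is impossible.

*Step 1.* Let $T$ be a $\nabla$-closed current on $B$ of bidegree $(j,j)$ with $j\ge1$. Write $T=-\bar\partial e$ with $e$ of bidegree $(j,j-1)$. Then $T-\nabla e$ is $\nabla$-closed of bidegree $(j-1,j-1)$. Starting from $[Y]$ and iterating, we obtain
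$$[Y]=h+\nabla A\qquad\text{on }B.\tag{1.4}$$
Here $h$ is a holomorphic function, and $A$ is a sum of currents of bidegrees $(j+1,j)$ with $j\le c-1$.

*Step 2.* On $Y_{\rm reg}\setminus Z$ we have $\iota_u\bar\partial\theta=-\bar\partial(\theta(u))=0$. Consequently
$$\nabla\big(\theta\wedge(\bar\partial\theta)^j\big)=(\bar\partial\theta)^j-(\bar\partial\theta)^{j+1}\tag{1.5}$$
there. By (1.2), the current
$$R=\sum_{j=0}^{q-1}\theta\wedge(\bar\partial\theta)^j\wedge[Y]$$
satisfies $\nabla R=[Y]$ on $B\setminus Z$. Thus $C=R-A$ satisfies $\nabla C=h$ on $B\setminus Z$. Its components $C_j$ have bidegrees $(j+1,j)$ with $j\le c+q-1$.

The top component $C_j$ is $\bar\partial$-closed. If $j\ge1$, then $C_j=\bar\partial e$ by (1.3), and replacing $C$ by $C+\nabla e$ lowers the top degree. We end with a holomorphic $1$-form $C$ on $B\setminus Z$ such that $\iota_uC=h$. It extends to $B$, and (1.4) becomes
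$$[Y]=\nabla(A+C)\qquad\text{on }B.\tag{1.6}$$

*Step 3.* On $B\setminus\{0\}$ put
$$\theta_0=\partial\rho/u(\rho),\qquad \Theta=\sum_{j=0}^{N}\theta_0\wedge(\bar\partial\theta_0)^j.$$
As in (1.5), $\nabla\Theta=1$. Choose a nonincreasing smooth function $\kappa$ such that $\chi=\kappa(\rho)$ equals $1$ near $0$ and has compact support in $B$. The form
$$g=\chi-\bar\partial\chi\wedge\Theta$$
is smooth, compactly supported and $\nabla$-closed. By (1.6), $g\wedge[Y]=\nabla\big(g\wedge(A+C)\big)$. The $(N,N)$-component of the right side is $\bar\partial$ of a compactly supported current, so $\int_Yg=0$.

On the other hand,
$$\int_Yg=-\int_Y\bar\partial\chi\wedge\theta_0\wedge(\bar\partial\theta_0)^{n-1}
=i^n\int_Y\frac{-\kappa'(\rho)}{u(\rho)^n}\; i\partial\rho\wedge\bar\partial\rho\wedge(i\partial\bar\partial\rho)^{n-1}.$$
By (1.1), $u(\rho)^{-n}$ has positive real part. The rest of the integrand is a nonnegative measure on $Y$. This measure is nonzero, because $Y$ meets every sphere about $0$ in $B$ and $\rho$ is nowhere locally constant on $Y$. Hence $\int_Yg\neq0$, a contradiction. ∎

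**1.3. Proof of Theorem 1.1.** Put $q=n-p\ge1$, and suppose that $\dim_zZ\le p-1$. Note that $W\subset Z$, since $v$ vanishes on $W$. Embed $Y$ in a neighborhood $M$ of $z=0$ in $\mathbb C^a\times\mathbb C^b$ as in §0.3, with weighted Euler field $w$. Extend $v$ and the $\xi_i$ to $M$.

*Step 1: moving $v$ close to $w$.* Let $u_t=(1-t)v+tw$ for $t\in\mathbb C$. Consider the analytic set
$$\mathcal Z=(Z\times\mathbb C)\cup\{(y,t)\in Y\times\mathbb C\mid \operatorname{rank}(\xi_1,\dots,\xi_l,u_t)(y)\le p\}.$$
It contains $\{z\}\times\mathbb C$, and its fiber over $t=0$ is $Z$. By the Cartan–Remmert theorem, the points at which the fiber of $\mathcal Z\to\mathbb C$ has dimension at least $p$ form an analytic set. This set does not contain $(z,0)$, so it meets $\{z\}\times\mathbb C$ in a discrete subset.

We may therefore choose $t$ arbitrarily close to $1$ with $\dim_z\mathcal Z_t\le p-1$. Put $u=u_t$, replace $Z$ by $\mathcal Z_t$, and shrink $M$. Then $\dim Z\le p-1$, the field $u$ vanishes on $W$, and $u(y)\notin F_y$ on $Y\setminus Z$. Moreover, at every point of $W$ the eigenvalues of the linearization of $u$ on the normal space to $W$ are as close as we wish to the $m_i$.

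*Step 2: the form $\theta$.* The annihilator $F^0\subset T^*(Y\setminus Z)$ is a holomorphic subbundle of rank $q$. By a partition of unity it has a smooth section $\theta$ with $\theta(u)=1$. Then $\bar\partial\theta$ is a $(0,1)$-form with values in $F^0\cap\ker\iota_u$, a bundle of rank $q-1$. Thus (1.2) holds on the manifold $Y\setminus Z$. Extend $\theta$ to a smooth $(1,0)$-form on $M\setminus Z$.

*Step 3: slicing.* Near $z$ we have $u=O(|x|)$ and $\operatorname{Re}u(|x|^2)\ge\epsilon|x|^2$ for some $\epsilon>0$. Along the real flow of $-u$, therefore, $|x|$ decays exponentially and the total displacement is $O(|x|)$. The flow converges uniformly near $z$ to a holomorphic retraction $\tau$ onto $W$. This retraction is a submersion near $W$, and $u$ is tangent to its fibers.

Stratify $Z$ by manifolds. By Sard's theorem there is $z'\in W$ near $z$ which is a regular value of $\tau$ on every stratum. Put $M'=\tau^{-1}(z')$, and let $Y'$ be an irreducible component of the germ of $Y\cap M'$ at $z'$. Then
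$$\dim Y'\ge n-b,\qquad \dim(Z\cap Y')\le p-1-b\le\dim Y'-q-1.\tag{1.7}$$
The field $u$ is tangent to $Y'$. The identities (1.2) persist on $Y'_{\rm reg}\setminus Z$, which is a submanifold of $Y\setminus Z$.

Finally, the linear part of $u|_{M'}$ at $z'$ has eigenvalues close to the $m_i$. Choose coordinates on $M'$ in which it is sufficiently close to a diagonal matrix. Then (1.1) holds on a small ball, and (1.7) contradicts Lemma 1.2. ∎

## 2. Strata of Poisson Fano manifolds

**2.1.** The local flow of a vector field $w$ with $[w,\pi]\in\mathbb C\pi$ multiplies $\pi$ by constants. It therefore preserves every $D_{2j}$ and the set $X^{\tan}$. Intersections, irreducible components and singular loci of characteristic subvarieties are again characteristic. Hamiltonian and modular vector fields are tangent to every characteristic subvariety.

For the rest of this section fix $k$. Let $Y$ be minimal among the irreducible characteristic subvarieties not contained in $D_{2k}$, and put
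$$Z=Y\cap D_{2k},\qquad U=Y\setminus Z.$$
Let $2r\ge 2k+2$ be the generic rank of $\pi$ on $Y$.

**2.2. Lemma.** *The variety $U$ is smooth, and $F=\operatorname{im}\pi^\sharp|_U$ is a subbundle of $TU$ of rank $2r$. Either $U\subset X^{\tan}$ or $U\cap X^{\tan}=\emptyset$.*

*Proof.* By minimality, every proper characteristic subvariety of $Y$ lies in $Z$. This applies to the singular locus of $Y$ and to $Y\cap D_{2r-2}$, which gives the first assertion.

The equation $\nu\wedge\pi^r=0$ defines a closed subvariety of $Y$, equal to $Y\cap(D_{2r-2}\cup X^{\tan})$. It is characteristic, so it is either all of $Y$ or contained in $Z$. ∎

The first alternative is covered by the argument of Polishchuk [14] and Gualtieri–Pym [13], which we recall.

**2.3. Proposition.** *If $U\subset X^{\tan}$, then $\dim Z\ge 2r-1$.*

*Proof.* Let $\mu_i$ be local volume forms on $X$, with transition functions $g_{ij}$ and modular fields $\nu_i$. On $U$ the $\nu_i$ are sections of $F$. Under the isomorphism $F^*\cong F$ given by $\pi$, they correspond to sections of $F^*$ whose differences are $\pm d\log g_{ij}|_F$.

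Hence the class $c_1(X)|_U\in H^1(U,\Omega^1)$ maps to zero in $H^1(U,F^*)$, and so comes from $H^1(U,F^0)$. The bundle $F^0$ has rank $q=\dim Y-2r$. Therefore $c_1(X)^{q+1}=0$ in $H^{q+1}(U,\Omega^{q+1})$.

If $Z$ were empty or had dimension at most $2r-2$, then $2r-1$ general very ample divisors would cut out a smooth projective variety of dimension $q+1$ inside $U$. Its anticanonical degree would be zero, contradicting the ampleness of $-K_X$. ∎

In the second alternative, Section 1 gives a bound which exceeds the conjectured one.

**2.4. Proposition.** *Assume that $U\cap X^{\tan}=\emptyset$, and that some germ $(Y,z)$ is a cone along $W\subset X^{\tan}$. Then $\dim Z\ge 2r$.*

*Proof.* The cone structure persists at nearby points of $W$. We may thus assume that $\pi$ has constant rank on $W$. Then $\nu|_W=\pi^\sharp(\eta)|_W$ for some holomorphic $1$-form $\eta$ defined near $z$.

The field $v=\nu-\pi^\sharp(\eta)$ is tangent to $Y$ and vanishes on $W$. On $U$ it is congruent to $\nu$ modulo $F$, so it is nowhere in $F$. The Hamiltonian fields of local coordinates on $X$ are tangent to $Y$ and span $F$ on $U$. Now apply Theorem 1.1 with $p=2r$. ∎

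## 3. Bondal's inequality

**3.1. Theorem.** *Let $Y$ be as in §2.1. If some germ of $Y$ is a cone along a subgerm of $X^{\tan}$, then $\dim(Y\cap D_{2k})\ge 2k+1$.*

*Proof.* By Lemma 2.2, one of Propositions 2.3 and 2.4 applies. Hence $\dim Z\ge 2r-1\ge 2k+1$. ∎

**3.2. Theorem.** *Let $X'\subset X$ be a characteristic subvariety. Assume that every minimal nonempty characteristic subvariety of $X'$ contains a conical point. Then for each $k\geq 0$, either $X'\subset D_{2k}$ or*
$$\dim(X'\cap D_{2k})\ge 2k+1.$$
*In particular, if the assumption holds for $X'=X$, then Bondal's conjecture holds for $(X,\pi)$.*

*Proof.* Assume that $X'\not\subset D_{2k}$, and choose $Y\subset X'$ as in §2.1. It contains a minimal nonempty characteristic subvariety, hence a conical point. Take coordinates $(x,s)$ and a field $w$ at that point as in §0.3.

Since $Y$ is characteristic, $w$ is tangent to $Y$. Put $W=Y\cap\{x=0\}$, so that $W\subset X^{\tan}$. The flow of $-w$ takes $(x,s)$ to $(0,s)$ in the limit, so locally $Y\subset\mathbb C^a\times W$. Thus $Y$ is a cone along $W$ at any smooth point of $W$, and Theorem 3.1 applies.

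The last assertion follows, since the conjectured inequality is trivial when $D_{2k}=X$. ∎

**3.3.** The cone condition in Theorem 3.1 concerns only the singularity of $Y$. The Euler field need not have any relation to $\pi$. For instance:

**Corollary.** *Let $Y$ be as in §2.1, and let $z\in Y\cap X^{\tan}$. Assume that, at some point over $z$, the normalization of $Y$ is smooth, toric, or has a quotient singularity. Then $\dim(Y\cap D_{2k})\ge2k+1$.*

*Proof.* By Lemma 2.2 and Proposition 2.3 we may assume that $U\cap X^{\tan}=\emptyset$. Subtract a Hamiltonian field from $\nu$ to get a field $v$ with $v(z)=0$. Vector fields lift to the normalization [17]. The lift of $v$ vanishes on the fiber over $z$, because its flow preserves that finite set. Each germ in the statement is a cone along a point, so Theorem 1.1 applies to the normalization and the preimage of $Z$. ∎

**3.4.** Theorem 3.1 applies in particular when $\pi$ is invariant under an action of $\mathbb C^\times$ with isolated fixed points. This includes the standard structure of [12] and every other torus invariant Poisson structure on $G/P$.

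Indeed, $Y$ is stable under the action, and its general point lies in the attracting cell of some fixed point $z\in Y$. The cell is open in its closure, so it contains the germ $(Y,z)$. That germ is therefore a cone along $z$. The modular field of the volume form given by linearizing coordinates at $z$ is invariant, so it vanishes at $z$.

The local hypothesis does not force a global action. The simplest example is the bracket on $\mathbb P^2$ which vanishes on a nodal cubic. Its automorphism group is finite. Yet every nonempty characteristic subvariety contains the node, which lies in $X^{\tan}$, and is a cone there.

Finally, $\dim D_{2k}$ is upper semicontinuous in families. Bondal's conjecture therefore also holds for every limit of Poisson structures on $X$ covered by Theorem 3.2.

## 4. Hermitian symmetric spaces of compact type

**4.1.** We use the notation of [12, §4]. Let $G$ be a complex simple group with maximal torus $H$. Let $P=P_J^+$ have abelian unipotent radical and Levi factor $L$, and let $\pi_J$ be the standard Poisson structure on $X=G/P$. We call the $H$-orbits of its symplectic leaves *$H$-leaves*. They are finite in number, and each $L$-orbit is a union of $H$-leaves [12, Theorem 0.4].

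Let $G_0$ be the connected real form of $G$ for which $G_0\cap L$ is maximal compact in both $G_0$ and $L$. Denote by $\mathcal O\mapsto\mathcal O^\vee$ the order reversing bijection of [15] from $L$-orbits to $G_0$-orbits on $X$. With $\beta_1$ the highest root, consider the $L$-orbits
$$\mathcal O_{00}=\{eP\},\qquad \mathcal O_{10}=L.\exp(f_{\beta_1})P,\qquad \mathcal O_{11}=L.w_{\beta_1}P.$$
We need the following facts from [15] and [20].

- The orbit $\mathcal O_{00}^\vee$ is the bounded symmetric domain in $X$.
- The orbit $\mathcal O_{10}^\vee$ is the open orbit in the boundary of that domain. It is a real hypersurface of $X$.
- The orbit $\mathcal O_{11}$ is closed, and $\mathcal O_{11}^\vee$ is open and connected.

Let $\Pi$ be a real analytic Poisson structure on $X$. Let $S$ be a connected Lie group, possibly trivial, acting analytically on $X$ and preserving $\Pi$. Call the $S$-orbits of symplectic leaves of $\Pi$ *strata*. A *refinement of the duality* is a bijection $\phi$ from the $H$-leaves to the strata such that
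$$\mathcal S\subset\mathcal O\ \Longrightarrow\ \phi(\mathcal S)\subset\mathcal O^\vee,\qquad\quad
\mathcal S\subset\overline{\mathcal S'}\iff\phi(\mathcal S')\subset\overline{\phi(\mathcal S)}.\tag{4.1}$$
Goodearl and Yakimov asked whether such a refinement exists for some real Poisson structure, for instance the one of Foth and Lu [11].

**4.2. Theorem.** *A pair $(\Pi,S)$ admitting a refinement of the duality exists if and only if $X=\mathbb P^1$.*

*Proof.* On the unit sphere in $\mathbb R^3$, multiply a rotation invariant bivector by the height function, and let $S$ be the group of rotations about the vertical axis. The strata are the two open hemispheres and the equator. They are dual to the $H$-leaves $\{0\}$, $\{\infty\}$ and $\mathbb C^\times$.

Now let $\dim_{\mathbb C}X>1$, and suppose that $\phi$ exists.

*Step 1: some $H$-leaves.* The $L$-module $\mathfrak n_J^-$ is irreducible of dimension greater than one, so $W_J\beta_1$ has at least two elements. The $H$-fixed points of $\mathcal O_{11}$ are the distinct points $x_\beta=w_\beta P$, $\beta\in W_J\beta_1$.

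For such $\beta$ put $\ell_\beta=\exp(\mathbb C^\times f_\beta)P\subset\mathcal O_{10}$. By [12, Proposition 4.2], the value of $\pi_J$ at $f_\beta\in\mathfrak n_J^-$ is a combination of the bivectors
$$[e_\alpha,f_\beta]\wedge[f_\alpha,f_\beta],\qquad \alpha\in\Delta_J^+.$$
These vanish because $f_\beta$ is an extremal weight vector. Hence $\ell_\beta$ is an $H$-leaf. Its closure is $\ell_\beta\cup\{eP,x_\beta\}$, so it is closed in $\mathcal O_{10}$.

*Step 2: the open strata.* The strata are the orbits of the pseudogroup generated by $S$ and the Hamiltonian flows. They are connected immersed submanifolds [18], with tangent spaces $\operatorname{im}\Pi^\sharp_x+T_x(S.x)$. The closure of a stratum is a union of strata.

It follows that the union $\Sigma$ of the strata which are not open is a proper closed real analytic subset of $X$. The open strata are the connected components of $X\setminus\Sigma$.

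Each $G_0$-orbit is a finite union of strata, so every stratum in it lies in the closure of a relatively open one. By (4.1), if an $H$-leaf $\mathcal S$ is closed in $\mathcal O$, then $\phi(\mathcal S)$ is open in $\mathcal O^\vee$. Conversely, if $\phi(\mathcal S)$ is open in $X$, then $\mathcal S$ is closed in $X$, and so it is an $H$-fixed point by Borel's theorem. We conclude that:

- $A_0=\mathcal O_{00}^\vee$ is a single open stratum;
- the open strata in $\mathcal O_{11}^\vee$ are the $A_\beta=\phi(\{x_\beta\})$;
- $\phi(\ell_\beta)$ is open in the hypersurface $\mathcal O_{10}^\vee\subset\Sigma$, and lies in $\overline{A_0}\cap\overline{A_\beta}$.

*Step 3: parity.* Call a point of $\Sigma$ a *wall point* if $\Sigma$ is a smooth real hypersurface near it. The remaining points form a semianalytic set of codimension at least two in $X$. A general point of $\phi(\ell_\beta)$ is a wall point, with $A_0$ on one side and $A_\beta$ on the other.

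The connected open set $\mathcal O_{11}^\vee$ contains at least two open strata, so it is disconnected by $\Sigma$. It therefore contains a wall point. Let $A_\beta$ and $A_\gamma$, possibly equal, be the strata on its two sides. Passing from $A_0$ to $A_\beta$, then to $A_\gamma$, and back to $A_0$, we obtain a loop which meets $\Sigma$ transversally in exactly three wall points.

By Borel and Haefliger [5], the compact real analytic set $\Sigma$ has a fundamental class modulo $2$. Our loop has odd intersection number with it. This is impossible, because $G/P$ is simply connected. ∎
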